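\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\HdR}{H^1_{\mathrm{dR}}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{im}

\title{Lower bounds for Ekedahl-Oort types of curves of small gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

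\begin{abstract}
We bound the entire Ekedahl-Oort type of a curve in characteristic $p$ in terms of its genus $g$ and gonality $\gamma$: the final type satisfies $\nu_i\ge i/p-O(g/\log(g/\gamma))$ for all $i$. The slope $1/p$ is optimal for every $p$. The bound applies to all covers of a fixed curve, Galois or not, whose ramification is large compared with their degree. For double covers in odd characteristic we improve the slope to $(p+1)/2p$. This determines, up to $O(g/\log g)$, the range of each entry of the final type on the hyperelliptic locus in every characteristic. The main new ingredient is that the canonical filtration is almost stable under multiplication by rational functions of small degree.

\medskip
\noindent 2020 MSC primary: 11G20, 14H10, 14H40. Secondary: 14F40, 14G17, 14H30, 14H51.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. All curves will be smooth, projective and connected over $k$. The \emph{Ekedahl-Oort type} of a curve $Y$ of genus $g\geq 1$ records the group scheme $\Jac(Y)[p]$ up to isomorphism. It is encoded by the \emph{final type} $[\nu_1,\dots,\nu_g]$, a sequence with $\nu_i-\nu_{i-1}\in\{0,1\}$, where $\nu_0=0$. Ordinary curves have $\nu_i=i$ and superspecial curves have $\nu_i=0$. Each of the $2^g$ sequences comes from a principally polarized abelian variety \cite{Oort}. One would like to know which of them come from curves, and how a map $Y\to X$ narrows the possibilities.

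There is a good answer for $\Z/2\Z$-covers in characteristic two. Elkin and Pries \cite{EP} found the types of all hyperelliptic curves in that characteristic. Booher, Groen and Kramer-Miller \cite{BGK} did the same for double covers of any ordinary curve, and gave estimates over any base. For example, the double covers of a fixed curve that are branched at one point satisfy $\nu_i=i/2+O(\log g)$ \cite[Theorem 1.7]{BGK}. Their proofs use an explicit flag of differentials pulled back from the base, and they explain why this is special to characteristic two.

Outside this setting, the general restrictions in the literature known to us concern the Cartier operator $V$ on $H^0(Y,\Omega^1_Y)$ and its powers. Ekedahl \cite{Ekedahl} bounded the genus when $V=0$. Re \cite{Re} and Zhou \cite{Zhou} treated operators of small rank, and Re also treated nilpotent ones. Elkin \cite{Elkin} bounded the rank for Kummer covers of $\PP^1$. For $\Z/p\Z$-covers there are the bounds of Booher and Cais \cite{BC} and of Groen \cite{Groen}; see also \cite{CU}. The ranks of $V,V^2,\dots$ are the entries $\nu_g,\nu_{\nu_g},\dots$ of the final type. The remaining entries depend on the duality pairing on de Rham cohomology as well.

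In this paper we bound all of the entries, in every characteristic. No group action is needed, only a map to $\PP^1$ whose degree is small relative to the genus. Throughout, implied constants depend only on $p$ unless we indicate otherwise.

\begin{theorem}\label{thm:general}
Let $Y$ be a curve of genus $g$ and gonality $\gamma$, with final type $[\nu_1,\dots,\nu_g]$. For every integer $r\ge0$ and every $1\le i\le g$,
\[
\nu_i\ \ge\ \frac{i}{p}-p^r\gamma-\frac{g}{r+1}.
\]
In particular, if $g>\gamma$ then
\[
\nu_i\ \ge\ \frac ip-\sqrt{g\gamma}-\frac{2g}{\log_p(g/\gamma)}.
\]
\end{theorem}

Thus $\nu_i\ge i/p-o(g)$, uniformly in $i$, in any sequence of curves with $\gamma/g\to0$. Smooth plane curves of growing degree are an example. By the Riemann-Hurwitz formula, so are the following.

\begin{corollary}\label{cor:covers}
Fix a curve $X$. Let $Y\to X$ run through separable covers for which the degree of the different, divided by the degree of the cover, tends to infinity. Then $\nu_i\ge i/p-o(g)$ uniformly in $i$.
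\end{corollary}

\begin{remark}
For no $p$ can $1/p$ be replaced by a larger constant in Corollary~\ref{cor:covers}, even for $\Z/p\Z$-covers of $\PP^1$ (Proposition~\ref{prop:AS}). When $p=2$, the type $[0,1,1,2,2,\dots]$ from \cite{EP,BGK} attains the bound at all $i$ at once. It is therefore asymptotically the smallest final type among all curves of gonality $o(g)$. For general $p$, the slope $1/p$ is the one in the inequality $\nu_g\ge g/p-(p-1)/2$ that van der Geer proposed for the last entry \cite[\S14]{vdG}.
\end{remark}

The restriction in Theorem~\ref{thm:general} cannot be expressed in terms of $a$-numbers and higher $a$-numbers.

\begin{corollary}\label{cor:invisible}
There is a constant $c=c(p)>0$ with the following property. For infinitely many $g$ there are two final types of length $g$, giving the same rank to every power of $V$, such that the first occurs for a $\Z/p\Z$-cover of $\PP^1$ and the second occurs for no curve of gonality less than $cg$.
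\end{corollary}

For $\Z/2\Z$-covers in odd characteristic we obtain a slope that exceeds $1/2$ for all $p$.

\begin{theorem}\label{thm:double}
Let $p$ be odd and let $Y\to X$ be a cover of degree two, where $Y$ has genus $g$ and $X$ has genus $g_X$. For every integer $r\ge0$ and every $1\le i\le g$, the final type of $Y$ satisfies
\[
\nu_i\ \ge\ \frac{p+1}{2p}\,i-p^{r+2}(g_X+1)-\frac{g}{r+1}.
\]
\end{theorem}

The type of any given hyperelliptic curve in odd characteristic can be computed \cite{DH}, but we know of no classification like the one in \cite{EP}. Our last theorem gives the asymptotic range of each entry. Put
\[
\lambda_p=\frac{\lceil p/2\rceil}{p}=
\begin{cases}1/2&\text{if }p=2,\\ (p+1)/2p&\text{if $p$ is odd.}\end{cases}
\]

\begin{theorem}\label{thm:hyperelliptic}
There is a constant $C=C(p)$ such that the following hold for all $g\ge2$.
\begin{enumerate}
\item Every hyperelliptic curve of genus $g$ satisfies $\lambda_p i-Cg/\log g\le\nu_i\le i$ for all $i$.
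\item Some hyperelliptic curve of genus $g$ satisfies $|\nu_i-\lambda_pi|\le Cg/\log g$ for all $i$. For odd $p$ one may take $y^2=x^n-1$, with $n\in\{2g+1,2g+2\}$ prime to $p$.
\item For every $i$ and every real number $t\in[\lambda_pi,i]$, some hyperelliptic curve of genus $g$ satisfies $|\nu_i-t|\le Cg/\log g$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the paper}

The lower half of the canonical filtration of $\HdR(Y)$ is generated from $H^0(Y,\Omega^1_Y)$ by the operations $N\mapsto V(N)$ and $N\mapsto V(N^\perp)$. In Section~\ref{sec:final} we show that the subspaces produced by $r$ operations determine the final type to within $g/(r+1)$. This step is combinatorial.

Section~\ref{sec:mult} contains the main idea. Rational functions do not act on de Rham cohomology. Nevertheless, a subspace produced by $r$ operations is stable under multiplication by any rational function $x$, up to codimension $2p^r\deg x$ (Theorem~\ref{thm:almost}). The genus does not enter this bound. We handle the symplectic complement by a residue computation with the enhanced differentials of \cite{BGK}.

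In Section~\ref{sec:bounds} we show that an almost stable space cannot contain too many exact differentials, and deduce Theorems~\ref{thm:general} and~\ref{thm:double}. Section~\ref{sec:examples} gives the extremal examples. There we also prove that moving one branch point of a hyperelliptic curve in odd characteristic changes its final type by $O(g/\log g)$, which completes the proof of Theorem~\ref{thm:hyperelliptic}.

\begin{remark}
Our results have two limitations. First, Theorem~\ref{thm:general} is vacuous unless $\gamma/g$ is small, and we do not know whether $\nu_i\ge i/p-o(g)$ holds for all curves. Second, we do not know the true size of the error term. Unlike the error in \cite{BGK} it is not logarithmic: for hyperelliptic curves in odd characteristic it must be at least a power of $g$, with exponent tending to $1$ as $p\to\infty$ (Example~\ref{ex:error}).
\end{remark}

\section{Approximating the final type}\label{sec:final}

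Let $Y$ be a curve of genus $g\ge1$. We abbreviate $H=\HdR(Y)$ and $H^0=H^0(Y,\Omega^1_Y)$. Dimensions are over $k$ unless another field is named.

\subsection{Final types}

We use the following standard facts from \cite{Oda,Oort}; see also \cite[\S4.2]{BGK}. The space $H$ has dimension $2g$. It carries semilinear operators $F$ and $V$ and a perfect alternating pairing, with
\[
\ker F=\im V=H^0=(H^0)^\perp,\qquad \ker V=\im F,\qquad \langle V\eta,\xi\rangle^p=\langle\eta,F\xi\rangle .
\]
The restriction of $V$ to $H^0$ is the Cartier operator. There is a complete flag $0=N_0\subset\dots\subset N_{2g}=H$ with $N_g=H^0$ that is stable under $V$ and $\perp$. It is called a final filtration, and the final type is given by $\nu_i=\dim V(N_i)$.

For a subspace $N\subseteq H^0$, set $N^\dagger=V(N^\perp)\subseteq H^0$.

\begin{lemma}\label{lem:dagger}
We have $N^\dagger=F^{-1}(N)^\perp$ and $\dim N^\dagger=g-\dim N+\dim V(N)$.
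\end{lemma}

\begin{proof}
By adjointness, $\xi$ is orthogonal to $V(N^\perp)$ exactly when $F\xi\in N$. This is the first claim. The second follows because
\[
\dim F^{-1}(N)=g+\dim(N\cap\ker V)=g+\dim N-\dim V(N).\qedhere
\]
\end{proof}

\subsection{Flags of bounded level}

\begin{definition}\label{def:flag}
The \emph{flag of level $r$} is the chain
\[
0=M_{r,0}\subseteq M_{r,1}\subseteq\dots\subseteq M_{r,2^r}=H^0
\]
defined by $M_{0,0}=0$, $M_{0,1}=H^0$, and
\[
M_{r+1,j}=V(M_{r,j}),\qquad M_{r+1,2^{r+1}-j}=M_{r,j}^\dagger\qquad(0\le j\le2^r).
\]
We write $s_{r,j}=\dim M_{r,j}$.
\end{definition}

The two rules agree at $j=2^r$, since $(H^0)^\perp=H^0$. Each $M_{r,j}$ is preserved by all automorphisms of $Y$. It also belongs to every final filtration, so the value of $\nu$ at $s_{r,j}$ is $s_{r+1,j}$. Let
\[
\nu^{(r)}\colon[0,g]\to\mathbf{R}
\]
be the piecewise linear function whose graph joins the points $(s_{r,j},s_{r+1,j})$ for $0\le j\le 2^r$. Its slopes lie in $[0,1]$.

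\begin{proposition}\label{prop:approx}
For all $r\ge0$ and $0\le i\le g$ we have $|\nu_i-\nu^{(r)}(i)|\le g/(r+1)$.
\end{proposition}

The proof uses the permutation that underlies the description of Ekedahl-Oort types by cyclic words (see \cite{Oort}), and an easy case of the periodicity lemma of Fine and Wilf \cite{FW}.

\begin{proof}
Put $\epsilon(i)=\nu_i-\nu_{i-1}$ and $\nu_i^\dagger=g-i+\nu_i$, so that $\nu^\dagger_{i-1}-\nu^\dagger_i=1-\epsilon(i)$. For $1\le i\le g$ define
\[
\tau(i)=\begin{cases}\nu_i&\text{if }\epsilon(i)=1,\\ \nu^\dagger_{i-1}&\text{if }\epsilon(i)=0.\end{cases}
\]
Then $\tau$ maps $\epsilon^{-1}(1)$ increasingly onto $\{1,\dots,\nu_g\}$, and it maps $\epsilon^{-1}(0)$ decreasingly onto $\{\nu_g+1,\dots,g\}$. So $\tau$ is a permutation.

Call $I_{r,j}=\{i\in\Z: s_{r,j-1}<i\le s_{r,j}\}$ a \emph{cell} of level $r$. By Definition~\ref{def:flag} and Lemma~\ref{lem:dagger},
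\[
\tau\bigl(I_{r,j}\cap\epsilon^{-1}(1)\bigr)=I_{r+1,j},\qquad
\tau\bigl(I_{r,j}\cap\epsilon^{-1}(0)\bigr)=I_{r+1,2^{r+1}+1-j}.
\]
Hence the preimage of a cell of level $r+1$ lies in one cell of level $r$, and $\epsilon$ is constant on this preimage. Fix a nonempty cell $I$ of level $r$. By induction, the values
\[
w_m=\epsilon(\tau^{-m}(i))\qquad(1\le m\le r)
\]
are the same for all $i\in I$.

For $e\in\{0,1\}$ let $I_e=I\cap\epsilon^{-1}(e)$ and $n_e=\#I_e$. Let $P_e\in\{1,\dots,r+1\}$ be the least period of the word $(e,w_1,\dots,w_r)$, where $P$ is a period if any two letters at distance $P$ agree. If $i$ and $\tau^{-P}(i)$ both lie in $I_e$ and $P>0$, then $P$ is a period. The sets $\tau^{-m}(I_e)$ with $0\le m<P_e$ are therefore disjoint, and
\begin{equation}\label{eq:disjoint}
n_eP_e\le g .
\end{equation}
Moreover $P_0+P_1\ge r+1$, since otherwise the two periodicities would give
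\[
0=w_{P_0}=w_{P_0+P_1}=w_{P_1}=1.
\]

Across the cell $I$, the sequence $\nu$ takes $n_0$ flat steps and $n_1$ rising steps, and $\nu^{(r)}$ is its chord. After $m_0$ flat and $m_1$ rising steps, the difference between them is
\[
\frac{m_1n_0-m_0n_1}{n_0+n_1}.
\]
This vanishes if $n_0n_1=0$. Otherwise, by \eqref{eq:disjoint}, its absolute value is at most
\[
\frac{n_0n_1}{n_0+n_1}=\Bigl(\frac1{n_0}+\frac1{n_1}\Bigr)^{-1}\le\frac{g}{P_0+P_1}\le\frac g{r+1}.\qedhere
\]
\end{proof}

\section{Multiplication by rational functions}\label{sec:mult}

Let $K=k(Y)$ and let $\Omega=\Omega_{K/k}$ be the space of rational differentials. We also write $V$ for the Cartier operator on $\Omega$. It satisfies $V(x^p\omega)=xV(\omega)$, and its kernel is $dK$. For a point $Q$ of $Y$, let $\widehat\cO_Q$ be the completed local ring and $K_Q$ its fraction field. The degree of $x\in K^\times$ is the degree of its divisor of poles.

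\subsection{The defect of a space of differentials}

\begin{definition}
Let $N\subset\Omega$ be a finite-dimensional $k$-subspace and let $x\in K^\times$. The \emph{defect} of $N$ with respect to $x$ is
\[
\delta_x(N)=\dim\,(N+xN)/N .
\]
Equivalently, it is the codimension of $\{\omega\in N: x\omega\in N\}$ in $N$.
\end{definition}

\begin{lemma}\label{lem:defect}
With notation as above:
\begin{enumerate}
\item $\delta_x(H^0)\le\deg x$.
\item The subspace $N^{(m)}=\{\omega:\omega,x\omega,\dots,x^m\omega\in N\}$ has codimension at most $m\,\delta_x(N)$ in $N$. In particular $\delta_{x^p}(N)\le p\,\delta_x(N)$.
\item $\delta_x(V(N))\le\delta_{x^p}(N)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A regular differential that vanishes on the divisor of poles of $x$ stays regular when multiplied by $x$. This gives (1). For (2), note that $N^{(m+1)}$ is the kernel of the map $N^{(m)}\to(N+xN)/N$ sending $\omega$ to $x^{m+1}\omega$. For (3), let $N'=\{\omega\in N:x^p\omega\in N\}$. Then $V(N')$ has codimension at most $\delta_{x^p}(N)$ in $V(N)$, and $xV(N')=V(x^pN')\subseteq V(N)$.
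\end{proof}

\subsection{Symplectic complements and residues}

To treat $N^\dagger$, we describe it in terms of differentials alone. We recall the model of $H$ in \cite[Theorem 2.6 and Proposition 2.16]{BGK}. An \emph{enhanced differential} is a pair $(\alpha,(u_Q)_Q)$, where $\alpha\in\Omega$, where $u_Q\in K_Q/\widehat\cO_Q$ vanishes for almost all $Q$, and where $\alpha-du_Q$ is regular at each $Q$. The space $H$ is the quotient of the space of such pairs by the pairs $(df,(f)_Q)$ with $f\in K$. A regular differential $\eta$ corresponds to $(\eta,0)$, and
\begin{equation}\label{eq:enhanced}
F(\alpha,(u_Q))=(0,(u_Q^p)),\qquad \langle\eta,(\alpha,(u_Q))\rangle=\sum_Q\Res_Q(u_Q\eta).
\end{equation}
Every finitely supported family $(u_Q)$ occurs in some pair, because $H\to H^1(Y,\cO_Y)$ is surjective.

Let $\omega=df$ be regular and exact. For each $Q$, all exponents in the polar part of $f$ at $Q$ are divisible by $p$. So we can write
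\begin{equation}\label{eq:split}
f=u_Q^p+h_Q\qquad\text{with }u_Q\in K_Q,\ h_Q\in\widehat\cO_Q .
\end{equation}
If we take $u_Q^p$ to be the sum of all terms in a Laurent expansion of $f$ whose exponent is divisible by $p$, then in addition
\begin{equation}\label{eq:order}
\ord_Q(h_Q)=\ord_Q(\omega)+1 .
\end{equation}
For $\eta\in H^0$ define
\[
[\omega,\eta]=\sum_Q\Res_Q(u_Q\eta).
\]

\begin{lemma}\label{lem:residue}
The value $[\omega,\eta]$ is independent of the choices of $f$ and of the decompositions \eqref{eq:split}. It is $p^{-1}$-linear in $\omega$ and linear in $\eta$. For every subspace $N\subseteq H^0$,
\[
N^\dagger=\{\eta\in H^0:[\omega,\eta]=0\text{ for all }\omega\in N\cap\ker V\}.
\]
\end{lemma}

\begin{proof}
Choose a class $\xi=(\alpha,(u_Q))$. By \eqref{eq:enhanced} and \eqref{eq:split}, we have $F\xi=(0,(f)_Q)=-\omega$ in $H$, and $[\omega,\eta]=\langle\eta,\xi\rangle$. The equation $F\xi=-\omega$ determines $\xi$ modulo $\ker F=H^0$, which is orthogonal to $\eta$. This proves the first two assertions. As $\omega$ runs through $N\cap\ker V=N\cap\im F$, the class $\xi$ runs through $F^{-1}(N)/H^0$. The last assertion now follows from Lemma~\ref{lem:dagger}.
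\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $x\in K^\times$ and let $\omega$ be exact. If $\omega$, $x^p\omega$, $\eta$ and $x\eta$ are all regular, then
\[
[x^p\omega,\eta]=[\omega,x\eta].
\]
\end{lemma}

\begin{proof}
Write $\omega=df$, and choose the decompositions \eqref{eq:split} so that \eqref{eq:order} holds. Then $x^p\omega=d(x^pf)$ and
\[
x^pf=(xu_Q)^p+x^ph_Q .
\]
We have $\ord_Q(x^ph_Q)=\ord_Q(x^p\omega)+1>0$, so this is a decomposition of the form \eqref{eq:split} for $x^pf$. Both sides of the claimed identity therefore equal $\sum_Q\Res_Q(xu_Q\eta)$.
\end{proof}

\begin{proposition}\label{prop:daggerdefect}
For $N\subseteq H^0$ and $x\in K^\times$ we have $\delta_x(N^\dagger)\le\delta_{x^p}(N)+\deg x$.
\end{proposition}

\begin{proof}
Let $A=N\cap\ker V$ and $A'=\{\omega\in A:x^p\omega\in N\}$. Then $\dim A/A'\le\delta_{x^p}(N)$. Multiplication by $x^p$ preserves exactness, so $x^pA'\subseteq A$.

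The subspace $T=\{\eta\in N^\dagger:x\eta\in H^0\}$ has codimension at most $\deg x$ in $N^\dagger$, by Lemma~\ref{lem:defect}(1). For $\eta\in T$ and $\omega\in A'$, Lemmas~\ref{lem:adjoint} and~\ref{lem:residue} give
\[
[\omega,x\eta]=[x^p\omega,\eta]=0 .
\]
Requiring $[\omega,x\eta]=0$ for all $\omega\in A$ thus imposes at most $\dim A/A'$ linear conditions on $\eta\in T$. By Lemma~\ref{lem:residue}, these conditions say that $x\eta\in N^\dagger$.
\end{proof}

\begin{theorem}\label{thm:almost}
For every $x\in K^\times$, every $r\ge0$ and every $0\le j\le2^r$,
\[
\delta_x(M_{r,j})\le\frac{p^{r+1}-1}{p-1}\,\deg x .
\]
\end{theorem}

\begin{proof}
The case $r=0$ is Lemma~\ref{lem:defect}(1). By the rest of that lemma and Proposition~\ref{prop:daggerdefect}, both $V(N)$ and $N^\dagger$ have defect at most $p\,\delta_x(N)+\deg x$. The result follows by induction on $r$.
\end{proof}

\section{Lower bounds for the final type}\label{sec:bounds}

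\subsection{Arbitrary curves}

Elkin \cite{Elkin} bounds the rank of $V$ on an eigenspace of a Kummer cover by sorting the differentials $x^a\omega_0$ according to $a$ modulo $p$. The next lemma is a version of this idea that needs only a small defect.

\begin{lemma}\label{lem:rank}
Let $x\in K\setminus K^p$ and let $N\subset\Omega$ be a finite-dimensional subspace. Then
\[
p\dim V(N)\ge\dim N-(p-1)\,\delta_x(N).
\]
\end{lemma}

\begin{proof}
Every $\omega\in\Omega$ has the form $\sum_{a=0}^{p-1}f_a^px^a\,dx$, and then $V(x^{p-1-a}\omega)=f_a\,dx$. Hence the semilinear map
\[
\omega\longmapsto\bigl(V(\omega),V(x\omega),\dots,V(x^{p-1}\omega)\bigr)
\]
is injective. It sends $N^{(p-1)}$ into $V(N)^{\oplus p}$. Now apply Lemma~\ref{lem:defect}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Choose $x\in K$ of degree $\gamma$. By minimality of $\gamma$, it is not a $p$-th power. Lemma~\ref{lem:rank} and Theorem~\ref{thm:almost} give
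\[
s_{r+1,j}=\dim V(M_{r,j})\ge\frac{s_{r,j}}p-p^r\gamma\qquad(0\le j\le2^r).
\]
By linear interpolation, $\nu^{(r)}(i)\ge i/p-p^r\gamma$ on all of $[0,g]$. Proposition~\ref{prop:approx} gives the first inequality. For the second, take $r=\lfloor\frac12\log_p(g/\gamma)\rfloor$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:covers}]
A cover of degree $n$ has gonality at most $n$ times that of $X$. The hypothesis and the Riemann-Hurwitz formula give $g/n\to\infty$, so $\gamma/g\to0$.
\end{proof}

\subsection{\texorpdfstring{$\Z/2\Z$}{Z/2Z}-covers in odd characteristic}

Now let $p$ be odd and let $\pi\colon Y\to X$ have degree two. Put $L=k(X)$. Superscripts $\pm$ will denote eigenspaces of the covering involution. Both $K^-$ and $\Omega^-$ are one-dimensional over $L$, and hence $p$-dimensional over $L^p$. Since $\pi$ is tame, $(H^0)^+=\pi^*H^0(X,\Omega^1_X)$.

The exact differentials in $\Omega^-$ form an $L^p$-subspace of dimension $p-1$. We first show that most of the regular ones lie in a subspace of half that dimension. The pairing in the proof is the one used by Raynaud \cite[\S4]{Raynaud}.

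\begin{lemma}\label{lem:isotropic}
Let $A=(H^0)^-\cap\ker V$. There is an $L^p$-subspace $\cW\subset\Omega^-$ of dimension $(p-1)/2$ over $L^p$ such that $A\cap\cW$ has codimension at most $pg_X$ in $A$.
\end{lemma}

\begin{proof}
Let $\cE=d(K^-)=\Omega^-\cap\ker V$. The kernel of $d$ on $K^-$ is $(K^-)^p$, so $\cE$ has dimension $p-1$ over $L^p$. Define
\[
b\colon\cE\times\cE\to\Omega^+,\qquad b(df,\omega')=V(f\omega')\quad(f\in K^-).
\]
This is well defined because $V(u^p\omega')=uV(\omega')=0$. It is alternating because $f\,df=d(f^2/2)$. It is also $L^p$-bilinear, if we let $a^p\in L^p$ act on the $L$-line $\Omega^+$ as multiplication by $a$. For $\omega'\ne0$ we have $K^-\omega'=\Omega^+$, and $V$ does not vanish on $\Omega^+$. So $b$ is nondegenerate, and its maximal isotropic subspaces have dimension $(p-1)/2$.

Choose a set $D$ of $g_X$ points of $X$, away from the branch locus, such that no nonzero regular differential on $X$ vanishes on $D$. Let $A_0\subseteq A$ consist of the differentials that vanish to order at least $p$ at each point of $\pi^{-1}(D)$. The conditions at the two points of a fiber are equivalent, so $\dim A/A_0\le pg_X$.

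Take $\omega=df$ and $\omega'$ in $A_0$. At a point $Q$, write $f=u_Q^p+h_Q$ as in \eqref{eq:split} and \eqref{eq:order}. Locally at $Q$ we then have $b(\omega,\omega')=V(h_Q\omega')$. This is regular at $Q$. If $\pi(Q)\in D$, it vanishes at $Q$, since $\ord_Q(h_Q\omega')\ge p$. Thus $b(\omega,\omega')$ is the pullback of a regular differential on $X$ that vanishes on $D$, and so it is zero. The $L^p$-span of $A_0$ is therefore isotropic, and we let $\cW$ be a maximal isotropic subspace containing it.
\end{proof}

Next we show that a space of small defect cannot be concentrated in a proper $L^p$-subspace. The argument is modeled on the usual proof that a maximal destabilizing subobject is unique.

\begin{lemma}\label{lem:spread}
Let $x\in L\setminus L^p$, let $N\subset\Omega^-$ be a finite-dimensional $k$-subspace, and let $\cW\subseteq\Omega^-$ be an $L^p$-subspace of dimension $s$ over $L^p$. Then
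\[
\dim(N\cap\cW)\le\frac sp\dim N+\frac{s(p-s)}2\,\delta_x(N).
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta_x(N)$. For $0\le s\le p$, let $m_s$ be the maximum of $\dim(N\cap\cW)$ over all $\cW$ of dimension $s$, and put
\[
e_s=m_s-\frac sp\dim N-\frac{s(p-s)}2\,\delta .
\]
We have $e_0=e_p=0$, and we must show that $e_s\le0$ for all $s$. Suppose not, and let $s$ be the largest index at which $e_s$ is maximal. Then $0<s<p$. Choose $\cW$ attaining $m_s$.

Since $L=L^p(x)$ and $\Omega^-$ has no proper nonzero $L$-subspace, we have $x\cW\ne\cW$. So $\cW+x\cW$ and $\cW\cap x\cW$ have dimensions $s+t$ and $s-t$ over $L^p$, for some $t\ge1$. Multiplication by $x$ carries a subspace of codimension at most $\delta$ in $N\cap\cW$ into $N\cap x\cW$. Therefore
\[
m_{s+t}+m_{s-t}\ge\dim(N\cap\cW)+\dim(N\cap x\cW)\ge2m_s-\delta .
\]
It follows that $e_{s+t}+e_{s-t}\ge2e_s+(t^2-1)\delta\ge2e_s$. This is impossible, because $e_{s+t}<e_s$ and $e_{s-t}\le e_s$.
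\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $x\in L$ be a nonconstant function of least degree on $X$. Then $x\notin L^p$, and by Riemann-Roch its degree on $Y$ is at most $2(g_X+1)$.

Let $M=M_{r,j}$. The involution preserves $M$ and commutes with $V$ and with multiplication by $x$. Hence $M=M^+\oplus M^-$ with $\dim M^+\le g_X$, and Theorem~\ref{thm:almost} gives
\[
\delta_x(M^-)\le\delta_x(M)\le2(g_X+1)\frac{p^{r+1}-1}{p-1}.
\]
With $\cW$ as in Lemma~\ref{lem:isotropic}, we obtain from Lemma~\ref{lem:spread} that
\begin{align*}
\dim(M\cap\ker V)&\le g_X+pg_X+\dim(M^-\cap\cW)\\
&\le(p+1)g_X+\frac{p-1}{2p}\dim M+\frac{p^2-1}{8}\,\delta_x(M^-)\\
&\le\frac{p-1}{2p}\dim M+(p+1)(g_X+1)\frac{p^{r+1}+3}{4}.
\end{align*}
As $p\ge3$, the last term is at most $p^{r+2}(g_X+1)$. Thus
\[
s_{r+1,j}\ge\frac{p+1}{2p}\,s_{r,j}-p^{r+2}(g_X+1)\qquad(0\le j\le 2^r).
\]
We conclude by linear interpolation and Proposition~\ref{prop:approx}.
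\end{proof}

\section{Extremal examples and the hyperelliptic locus}\label{sec:examples}

\subsection{Artin-Schreier curves}

Write $\rho_l$ for the rank of $V^l$ on $H^0$, so that $\rho_0=g$ and $\rho_{l+1}=\nu_{\rho_l}$. The ranks for the monomial curves below are essentially known. These curves are the extremal case in \cite{Groen}, and \cite{ATV} gives an exact formula when $p$ is odd and $d=p^h+1$. We include the short computation.

\begin{proposition}\label{prop:AS}
Let $Y$ be the curve $y^p-y=x^d$ with $p\nmid d$, which has genus $g=(p-1)(d-1)/2$. For fixed $l\ge0$,
\[
\rho_l=\binom{p+l}{l+2}\frac{d}{p^{l+1}}+O_{p,l}(1).
\]
Consequently, for every $\lambda>1/p$ there is an $\varepsilon>0$ such that, for all large $d$, some $i$ satisfies $\nu_i\le\lambda i-\varepsilon g$.
\end{proposition}

\begin{proof}
The differentials $\omega_{a,b}=x^ay^b\,dx/x$ with $a\ge1$, $b\ge0$ and $pa+db<(p-1)d$ form a basis of $H^0$. Let $m\in\{0,\dots,p-1\}$ be determined by $p\mid a+md$. Expanding $y^b=(y^p-x^d)^b$ shows that $V(\omega_{a,b})=0$ if $m>b$, and that otherwise
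\[
V(\omega_{a,b})=(-1)^m\binom bm\,\omega_{(a+md)/p,\;b-m}\ne0 .
\]
Since $0<a<d$, the integer $a+md$ determines both $a$ and $m$. So the basis elements not killed by $V$ go to multiples of distinct basis elements, and $\rho_l$ counts the basis elements not killed by $V^l$.

By iteration, $V^l(\omega_{a,b})\ne0$ exactly when the $l$ base-$p$ digits of $-a/d$ modulo $p^l$ have sum at most $b$. This holds for $\binom{b+l}{l}$ classes of $a$ modulo $p^l$. Hence
\[
\rho_l=\sum_{b=0}^{p-2}\frac{(p-1-b)d}{p^{l+1}}\binom{b+l}{l}+O_{p,l}(1)=\binom{p+l}{l+2}\frac d{p^{l+1}}+O_{p,l}(1).
\]
As $d\to\infty$, the ratio $\rho_l/g$ thus has a positive limit, and
\begin{equation}\label{eq:ratio}
\frac{\rho_{l+1}}{\rho_l}\longrightarrow\theta_l:=\frac{p+l+1}{p(l+3)} .
\end{equation}
We have $\theta_l\to1/p$ as $l\to\infty$. For the last claim, fix $l$ with $\theta_l<\lambda$ and take $i=\rho_l$.
\end{proof}

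\begin{proof}[Proof of Corollary~\ref{cor:invisible}]
Let $\nu$ be the final type of $y^p-y=x^d$, and fix $l$. Define
\[
\nu'_i=\max(\rho_{l+2},\ \rho_{l+1}-\rho_l+i)\qquad\text{for }\rho_{l+1}\le i\le\rho_l,
\]
and $\nu'_i=\nu_i$ for all other $i$. Since $0\le\rho_{l+1}-\rho_{l+2}\le\rho_l-\rho_{l+1}$, the sequences $\nu$ and $\nu'$ agree at $\rho_{l+1}$ and at $\rho_l$. So $\nu'$ is a final type, and it gives the same ranks $\rho_0,\rho_1,\dots$ as $\nu$.

At $i=\rho_l-\rho_{l+1}+\rho_{l+2}$ we have $\nu'_i=\rho_{l+2}$. By \eqref{eq:ratio},
\[
\lim_{d\to\infty}\frac{i/p-\nu_i'}{\rho_l}=\frac{1-\theta_l+\theta_l\theta_{l+1}}p-\theta_l\theta_{l+1},
\]
and the right side tends to $(p-1)^2/p^3>0$ as $l\to\infty$. For a suitable $l$ there is thus an $\varepsilon>0$ with $\nu'_i\le i/p-\varepsilon g$ for all large $d$. Choose $r$ with $1/(r+1)\le\varepsilon/2$. By Theorem~\ref{thm:general}, a curve of final type $\nu'$ has gonality at least $\varepsilon g/(2p^r)$.
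\end{proof}

\subsection{The curves \texorpdfstring{$y^2=x^n-1$}{y2=xn-1}}

Let $p$ be odd, let $n\in\{2g+1,2g+2\}$ be prime to $p$, and let $Y$ be the curve $y^2=x^n-1$. (For $a$-numbers of such curves, see \cite{NRT}.) Put $\omega_a=x^{a-1}dx/y$, so that $\omega_1,\dots,\omega_g$ is a basis of $H^0$. Let $m\in\{0,\dots,p-1\}$ be determined by $p\mid a+mn$. From $1/y=(x^n-1)^{(p-1)/2}/y^p$ we get
\begin{equation}\label{eq:hypcartier}
V(\omega_a)=\begin{cases}\pm\binom{(p-1)/2}{m}\,\omega_{(a+mn)/p}&\text{if }m\le(p-1)/2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
As before, the basis elements that survive go to nonzero multiples of distinct basis elements, because $0<a<n$.

\begin{proposition}\label{prop:extremal}
For all $r\ge0$ and all $i$, the final type of $Y$ satisfies
\[
|\nu_i-\lambda_pi|\le p^{r+2}+\frac g{r+1}.
\]
\end{proposition}

\begin{proof}
The automorphisms $x\mapsto\zeta x$ with $\zeta^n=1$ act on $\omega_1,\dots,\omega_g$ through distinct characters. So $M_{r,j}$ is spanned by $\{\omega_a:a\in S\}$ for some set $S$ of integers. Since $x\omega_a=\omega_{a+1}$, the defect $\delta_x(M_{r,j})$ is the number of maximal runs of consecutive integers in $S$. By Theorem~\ref{thm:almost} this is at most $2(p^{r+1}-1)/(p-1)\le p^{r+1}$.

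By \eqref{eq:hypcartier}, $\dim V(M_{r,j})$ is the number of $a\in S$ that lie in a fixed set of $(p+1)/2$ classes modulo $p$. On each run, this count differs from $\lambda_p$ times the length of the run by at most $p$. Hence $|s_{r+1,j}-\lambda_ps_{r,j}|\le p^{r+2}$, and Proposition~\ref{prop:approx} finishes the proof.
\end{proof}

\begin{example}\label{ex:error}
Take $n=p^h+1$, so that $g=(p^h-1)/2$. For $l\le h$, formula \eqref{eq:hypcartier} shows that $V^l(\omega_a)\ne0$ exactly when all $l$ base-$p$ digits of $-a$ modulo $p^l$ are at most $(p-1)/2$. This never happens for $l=h$, since $p^h-a>(p^h-1)/2$. For $l=h-1$ it happens for at least $((p+1)/2)^{h-1}$ values of $a$, since $g\ge p^{h-1}$. Therefore
\[
\nu_i=0\qquad\text{for }i\le\Bigl(\frac{p+1}2\Bigr)^{h-1}.
\]
For odd $p$, the error terms in our theorems thus cannot be $o(g^{\beta})$ with $\beta=\log_p\frac{p+1}2$, even for hyperelliptic curves.
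\end{example}

\subsection{Moving a branch point}

Theorem~\ref{thm:almost} can also compare two different curves, by way of a common cover.

\begin{proposition}\label{prop:move}
Let $p$ be odd. Let $Y$ and $Y'$ be double covers of $\PP^1$ of genus $g$ that share $2g+1$ of their $2g+2$ branch points. For all $r\ge0$ and all $i$, their final types satisfy
\[
|\nu_i-\nu_i'|\le2p^{r+2}+\frac{2g}{r+1}.
\]
\end{proposition}

\begin{proof}
We may assume that $Y\neq Y'$ and that the unshared branch points are $0$ and $\infty$. The curves are then $y^2=xf(x)$ and $z^2=f(x)$, where $f$ is squarefree of degree $2g+1$ and $f(0)\ne0$. Let $Z$ be the curve $z^2=f(u^2)$. With $x=u^2$ and $y=uz$, it is a $(\Z/2\Z)^2$-cover of the $x$-line. Its three intermediate quotients are $Y$, $Y'$ and the $u$-line.

Since $p$ is odd, pullback gives a decomposition into eigenspaces
\[
\HdR(Z)=\HdR(Y)\oplus\HdR(Y').
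\]
It is orthogonal and compatible with $V$, and on each summand the pairing is multiplied by $2$. By induction on $r$,
\[
M_{r,j}(Z)=M_{r,j}(Y)\oplus M_{r,j}(Y').
\]
The involution $(u,z)\mapsto(-u,z)$ acts by $-1$ on the first summand and by $+1$ on the second. Multiplication by $u$ exchanges its two eigenspaces on the rational differentials of $Z$. The function $u$ has degree two on $Z$, so Theorem~\ref{thm:almost} gives
\[
|s_{r,j}(Y)-s_{r,j}(Y')|\le\delta_u(M_{r,j}(Z))\le p^{r+1}.
\]

Apply this at levels $r$ and $r+1$. Corresponding vertices of the graphs of $\nu^{(r)}$ and $\nu'^{(r)}$ differ by at most $p^{r+1}$ horizontally and $p^{r+2}$ vertically. The same then holds for corresponding points on the edges. All slopes lie in $[0,1]$, so the two functions differ by at most $2p^{r+2}$. Now apply Proposition~\ref{prop:approx} to both curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyperelliptic}]
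Take $r=\lfloor\frac12\log_pg\rfloor$, so that $p^{r+2}$ and $g/(r+1)$ are both $O(g/\log g)$. Part (1) follows from Theorem~\ref{thm:general} if $p=2$, and from Theorem~\ref{thm:double} if $p$ is odd.

Suppose that $p=2$, and let $0\le f\le g$. Consider a curve $y^2+y=\psi(x)$, where $\psi$ has $f$ simple poles and one further pole of order $2(g-f)+1$. It has genus $g$. By \cite{EP} or \cite[Theorem 1.2]{BGK}, its Dieudonn\'e module is the sum of $f$ copies of the module of type $[1]$ and one module of type $[0,1,1,2,2,\dots]$. So $\nu_i=i$ for $i\le f$, and $\nu_i=\lfloor(i+f)/2\rfloor$ for $i\ge f$. Taking $f=0$ gives (2), and varying $f$ gives (3).

Suppose that $p$ is odd. Part (2) is Proposition~\ref{prop:extremal}. For (3), recall that there is an ordinary hyperelliptic curve of genus $g$ \cite{GP}. We can pass to it from $y^2=x^n-1$ by replacing the branch points one at a time. Along this chain, $\nu_i$ starts at $\lambda_pi+O(g/\log g)$ and ends at $i$. By Proposition~\ref{prop:move}, it changes by $O(g/\log g)$ at each step. It therefore comes within $O(g/\log g)$ of every $t\in[\lambda_pi,i]$.
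\end{proof}

\end{document}
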